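\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb,indentfirst,enumerate}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Zset}{\mathbb Z}
\newcommand{\so}{\mathbf{s}}
\newcommand{\ra}{\mathbf{r}}
\newcommand{\V}{\mathcal V}
\newcommand{\G}{\mathcal G}
\newcommand{\N}{\mathcal N}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\At}{\operatorname{At}}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}

\title[GCC for all countable graphs with disjoint cycles]{The Graded Classification Conjecture holds for all countable graphs with disjoint cycles}
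\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Graded Classification Conjecture (GCC) predicts that the pointed graded Grothendieck group determines a Leavitt path algebra up to graded isomorphism. Va\v s obtained it for countable graphs with disjoint cycles under several finiteness assumptions, and Bilich and Dor-On showed that it fails for general finite graphs. We determine exactly which isomorphisms of the invariant can be realized, for all countable graphs whose strongly connected components are finite. An isomorphism is induced by a graded ring isomorphism if and only if the map it induces on each component comes from a strong shift equivalence. In that case, it is also induced by a diagonal-preserving graded $*$-isomorphism.

The condition is automatic for a component which is a cycle, even one with parallel edges. Hence the GCC, its graph $C^*$-algebra version and its graded Morita version hold for all countable graphs with disjoint cycles, with no restriction on the cycles, sinks, infinite emitters or infinite paths. They also hold for all finite graphs with triangular adjacency matrices.
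\end{abstract}

\maketitle

\section{Introduction}

Let $E$ be a directed graph, $K$ a field, and $\Gamma=\langle t\rangle$ the infinite cyclic group. The finitely generated graded projective modules over the Leavitt path algebra $L_K(E)$ give rise to the talented monoid $M_E^\Gamma$. This $\Gamma$-monoid is the positive cone of the graded Grothendieck group. The size of the algebra is recorded by a subset $D_E$ of $M_E^\Gamma,$ the generating interval. We call a $\Gamma$-monoid isomorphism $f:M_E^\Gamma\to M_F^\Gamma$ {\em pointed} if $f(D_E)=D_F.$ A graded ring isomorphism $\phi:L_K(E)\to L_K(F)$ induces a pointed isomorphism $\ol\phi,$ and we ask which pointed isomorphisms arise in this way.

\subsection{The conjecture and what is known}
Hazrat's Graded Classification Conjecture (GCC) asserts that the algebras are graded isomorphic whenever a pointed isomorphism exists. It was confirmed for polycephaly graphs in \cite{Hazrat}, for a class of countable graphs in which no cycle has an exit in \cite{HV}, and for amplified graphs in \cite{ERS}. Our starting point is the theorem of Va\v s \cite[Theorem 5.4]{Vas}. It realizes every pointed isomorphism for countable graphs with disjoint cycles provided that
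\begin{itemize}
\item there are only finitely many cycles, sinks and infinite emitters, and
\item every infinite path ends in a cycle.
\end{itemize}
These assumptions supply the composition series on which the induction in \cite{Vas} runs.

The unpointed version of the conjecture concerns graded Morita equivalence. For finite graphs with disjoint cycles and without sinks or sources, it was proved for meteor graphs in \cite{CGGH}, for Gelfand-Kirillov dimension three in \cite{DHN}, and for graphs with exactly three cycles, of pairwise coprime lengths, by Ara, Do and Nam in \cite{ADN}.

Both versions are false in general. Bilich and Dor-On \cite{BD} proved that finite graphs without sinks or sources have graded Morita equivalent algebras exactly when their adjacency matrices are strong shift equivalent. They then derived counterexamples from those of Kim and Roush \cite{KR99}.

\subsection{Graphs with finite components}
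A {\em component} of $E$ is a maximal strongly connected subgraph with at least one edge. We say that $E$ is an {\em FC graph} if it is countable and each component has finitely many vertices and edges. Every finite graph is an FC graph. So is every countable graph with disjoint cycles, since its components are its cycles. One example is the infinite line $v_1\to v_2\to\cdots$ with a loop at each vertex, which violates both assumptions above and has no composition series.

For FC graphs, an isomorphism $f:M_E^\Gamma\to M_F^\Gamma$ determines a bijection $C\mapsto C'$ between the components, together with isomorphisms $f_C:M_C^\Gamma\to M_{C'}^\Gamma$ (Lemma \ref{lemma_components}). We call $f_C$ an {\em SSE-isomorphism} if it is induced by a strong shift equivalence (Definition \ref{definition_SSE}).

\subsection{The main result and its corollaries}
Theorem \ref{theorem_main} states that the following conditions are equivalent for FC graphs $E$ and $F$ and a pointed isomorphism $f.$
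\begin{enumerate}
\item $f_C$ is an SSE-isomorphism for every component $C$ of $E.$
\item $f$ is induced by a graded isomorphism of the graph groupoids.
\item $f$ is induced by a diagonal-preserving graded $*$-isomorphism $L_K(E)\to L_K(F).$
\item $f$ is induced by a graded ring isomorphism $L_K(E)\to L_K(F).$
\end{enumerate}
The theorem also has an unpointed form. So, the obstruction found in \cite{BD} is the only one, and it can be tested on one component at a time. Sinks, infinite emitters, infinite paths and the connections between components contribute no further obstruction.

Condition (1) always holds when the components are cycles, possibly with parallel edges. This gives Corollary \ref{corollary_GCC}: the GCC and its $C^*$-algebra and graded Morita versions hold for all countable graphs with such components. The corollary removes all the finiteness assumptions from the classification in \cite{Vas}. It also contains the classification results of \cite{Hazrat, CGGH, DHN, ADN} quoted above. For arbitrary FC graphs, a graded ring isomorphism over one field yields diagonal-preserving graded $*$-isomorphisms over all fields and of the graph $C^*$-algebras (Corollary \ref{corollary_iso}). Unlike \cite{Vas}, we do not produce canonical forms or a finite list of graph moves. Our isomorphisms are obtained as limits.

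\subsection{The method and its sources}
The proof does not use the results of \cite{Vas} or composition series. In section \ref{section_blocks}, we lift the equivalence given on one component to a neighborhood of that component. Riesz interpolation lets us give the neighborhood exactly the class which $f$ prescribes. This step resembles the factorization of an equivalence into steps of lag one in \cite{Williams}. In section \ref{section_charts}, we assemble the neighborhoods by a back-and-forth argument in the tradition of Elliott \cite{Elliott} and Krieger \cite{Krieger}. These two sections prove (1) $\Rightarrow$ (2), which is our main contribution. For (4) $\Rightarrow$ (1), we use the chain of finite-dimensional algebras introduced by Bilich and Dor-On \cite{BD} and keep track of the induced map.

The principle of reducing to components has a precedent in symbolic dynamics. Kim and Roush \cite{KR92} reduced the classification of reducible shifts of finite type to the irreducible case together with the range of the dimension representation. We know that paper only through the account in \cite{Boyle}. For finite graphs without sinks or sources, the unpointed implication (1) $\Rightarrow$ (2) and Corollary \ref{corollary_Williams} may overlap with it, and we claim no priority for the principle in that setting.

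\section{Prerequisites}\label{section_prerequisites}

All graphs are countable, $\Zset^+$ is the set of nonnegative integers, and $K$ is a field with an arbitrary involution. We write $\so$ and $\ra$ for the source and range maps and follow the conventions of \cite{LPA_book}. Monoids carry the algebraic pre-order. A graph is {\em essential} if it is finite, nonempty, and has no sinks or sources.

\subsection{The talented monoid}
For $v\in E^0$ and a finite set $Z\subseteq\so^{-1}(v),$ let $q^v_Z=v-\sum_{e\in Z}ee^*.$ The commutative $\Gamma$-monoid $M_E^\Gamma$ has generators $[v]=[q^v_\emptyset]$ for all vertices $v$ and $[q_Z^v]$ for infinite emitters $v.$ Its relations are
\[[v]=\sum_{e\in\so^{-1}(v)}t[\ra(e)]\qquad\mbox{and}\qquad [q^v_Z]=[q^v_W]+\sum_{e\in W-Z}t[\ra(e)],\]
the first for regular $v$ and the second for infinite emitters $v$ and finite sets $Z\subseteq W\subseteq\so^{-1}(v).$ By \cite[Proposition 5.7 and Corollary 5.8]{AHLS}, $M_E^\Gamma$ is cancellative and is naturally isomorphic to the monoid $\V^\Gamma(L_K(E))$ of finitely generated graded projective modules. The set $D_E$ consists of the elements which lie below a finite sum of classes of distinct vertices.

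If $G$ is essential with adjacency matrix $A,$ then $M_G^\Gamma$ is the direct limit of copies of $(\Zset^+)^{G^0}$ under right multiplication by $A.$ The basis of the $n$-th copy is mapped to the elements $t^n[u],$ $u\in G^0.$

\subsection{SSE-isomorphisms}
Suppose that essential graphs $G$ and $G'$ have adjacency matrices $A=RS$ and $B=SR,$ where $R$ and $S$ are matrices over $\Zset^+.$ Then
\[\widehat R:M_G^\Gamma\to M_{G'}^\Gamma,\qquad [u]\mapsto\sum_wR_{uw}[w],\]
is an isomorphism with inverse $t\widehat S.$

\begin{definition}\label{definition_SSE}
An isomorphism of the monoids of two essential graphs is an {\em SSE-isomorphism} if it has the form $t^k\widehat R_n\cdots\widehat R_1$ for some $k\in\Zset$ and some chain of essential graphs with adjacency matrices $A_{j-1}=R_jS_j$ and $A_j=S_jR_j,$ $j=1,\ldots,n.$
\end{definition}

Such a chain is a {\em strong shift equivalence} from $A_0$ to $A_n.$ Composites and inverses of SSE-isomorphisms are SSE-isomorphisms.

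\subsection{The stabilized path space}
Let $\partial E$ be the set of infinite paths together with the finite paths which end in a sink or an infinite emitter. For a finite set $Z\subseteq\so^{-1}(v),$ let $\partial(v,Z)$ be the set of elements of $\partial E$ which start at $v$ and do not begin with an edge of $Z.$ We write $\partial(v)$ for $\partial(v,\emptyset).$ Put
\[X_E=\Zset^+\times\Zset\times\partial E\]
and identify $\partial E$ with $\{(0,0)\}\times\partial E.$ A {\em stem} is a triple $\alpha=(i,k,\mu)$ with $i\in\Zset^+,$ $k\in\Zset$ and $\mu$ a finite path. We let
\[|\alpha|=k+|\mu|,\quad \ra(\alpha)=\ra(\mu),\quad \alpha x=(i,k,\mu x),\quad U(\alpha,Z)=\alpha\,\partial(\ra(\alpha),Z),\]
and $U(\alpha)=U(\alpha,\emptyset).$ The {\em basic sets} $U(\alpha,Z)$ are compact and form a basis of a Hausdorff topology on $X_E.$ Every compact open set is a finite disjoint union of basic sets. Two sets of the form $U(\alpha)$ are nested or disjoint.

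If $\ra(\alpha)=\ra(\beta),$ we call $U(\beta,Z)\to U(\alpha,Z),$ $\beta x\mapsto\alpha x,$ a {\em basic map} of degree $|\alpha|-|\beta|.$ A {\em $k$-map} is a bijection of compact open sets which is a finite disjoint union of basic maps of degree $k.$ The degree is regarded as part of the data. Such maps can be composed, inverted and restricted to compact open sets, and degrees add under composition. Moreover,
\begin{equation}\label{equation_germ}
\mbox{two $k$-maps which agree at a point agree on a neighborhood of it.}
\end{equation}
Indeed, if two basic maps of equal degree agree at a point, then their pairs of stems are $(\alpha,\beta)$ and $(\alpha\lambda,\beta\lambda)$ for some path $\lambda.$

The triples $(\alpha x,|\alpha|-|\beta|,\beta x)$ form an ample groupoid $\wt\G_E,$ graded by the middle entry. Its compact open bisections of degree $k$ correspond to the $k$-maps. A subset of $X_E$ is {\em invariant} if it is a union of orbits of $\wt\G_E.$

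The restriction of $\wt\G_E$ to $\partial E$ is the usual graph groupoid $\G_E.$ Its Steinberg algebra is $L_K(E)$ and its $C^*$-algebra is $C^*(E)$ (see \cite{CS} and \cite{BCW}). Under these identifications, the grading and the gauge action come from the grading of $\G_E,$ and the diagonal consists of the functions supported on $\partial E.$

The Steinberg algebra $\wt L_K(E)$ of $\wt\G_E$ is the algebra of finitely supported matrices over $L_K(E)$ indexed by $\Zset^+\times\Zset.$ Degrees in position $((i,k),(j,l))$ are raised by $k-l.$ We call it the {\em graded stabilization}. It has $L_K(E)$ as a full corner, so the two algebras are graded Morita equivalent and $\V^\Gamma(\wt L_K(E))=M_E^\Gamma.$ For a compact open set $U,$ let $[U]\in M_E^\Gamma$ be the class of its indicator function $1_U.$ This class is additive on disjoint unions and is zero only if $U=\emptyset.$ Also, $[U(\alpha,Z)]=t^{|\alpha|}[q_Z^{\ra(\alpha)}].$

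The next lemma describes $M_E^\Gamma$ as a type monoid (compare \cite{CGH}). We often use it without reference.

\begin{lemma}\label{lemma_type}
Let $U$ and $V$ be compact open subsets of $X_E.$
\begin{enumerate}[\upshape(1)]
\item Every element of $M_E^\Gamma$ is the class of a compact open set, and this set can be chosen disjoint from any given compact set.
\item There is a $k$-map from $U$ onto $V$ if and only if $[V]=t^k[U].$
\item If $[U]=a+b,$ then $U$ is the disjoint union of compact open sets of classes $a$ and $b.$
\item $M_E^\Gamma$ has refinement. It also has interpolation: if $a_i\leq b_j$ for $i,j=1,2,$ then there is $c$ with $a_i\leq c\leq b_j$ for $i,j=1,2.$
\end{enumerate}
\end{lemma}
\begin{proof}
On a compact open set, a translation of the first coordinate is a $0$-map and the translation of the second coordinate by $k$ is a $k$-map. Together with the formula for $[U(\alpha,Z)],$ this gives (1). The same formula gives the ``only if'' part of (2).

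The compact open sets modulo $0$-maps form a $\Gamma$-monoid $\mathcal T$ under disjoint union, with $t$ translating the second coordinate. The sets $\partial(v,Z)$ generate $\mathcal T$ and satisfy the defining relations of $M_E^\Gamma.$ So, there is a surjection $M_E^\Gamma\to\mathcal T.$ The map $U\mapsto[U]$ is its left inverse, and hence is injective on $\mathcal T.$ This proves (2) for $k=0,$ and translation gives the general case.

Part (3) follows from (1) and (2). Refinement follows by intersecting two partitions of one set. It implies interpolation because $M_E^\Gamma$ is the positive cone of a partially ordered group \cite[Proposition 2.1]{Goodearl}.
\end{proof}

\subsection{The subquotient of a component}\label{subsection_component}
For an open invariant set $O,$ let $J(O)$ be the set of classes of its compact open subsets. By Lemma \ref{lemma_type}, $[U]\in J(O)$ if and only if $U\subseteq O.$ Also, $O\mapsto J(O)$ is a lattice isomorphism onto the $\Gamma$-order-ideals of $M_E^\Gamma.$

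Let $C$ be a component of an FC graph $E.$ Let $O_C$ be the union of the sets $U(\alpha)$ such that $\ra(\alpha)$ can be reached from $C,$ and let
\[Y_C=\{\alpha x\mid \alpha\mbox{ is a stem and }x\in\partial C\mbox{ starts at }\ra(\alpha)\}.\]
Both sets are invariant and $O_C$ is open. A path which leaves $C$ cannot return to it and $\partial C$ is compact, so $Y_C$ is closed in $O_C.$ An open invariant set which meets $Y_C$ contains some $U(\alpha)$ with $\ra(\alpha)\in C^0,$ and so it contains $O_C.$ Thus, $J_C^-=J(O_C-Y_C)$ is the largest proper $\Gamma$-order-ideal of $J_C=J(O_C).$ Distinct components have disjoint sets $Y_C,$ and hence distinct ideals $J_C.$

Let $I_C$ and $I_C^-$ be the ideals of $\wt L_K(E)$ generated by the degree zero idempotents with classes in $J_C$ and $J_C^-,$ respectively. They are the Steinberg algebras of the restrictions of $\wt\G_E$ to $O_C$ and $O_C-Y_C.$ So, $Q_C=I_C/I_C^-$ is the Steinberg algebra of the restriction to $Y_C.$ The idempotent $p_C=1_{\partial C}$ is full in $Q_C$ and $p_CQ_Cp_C=L_K(C).$ Therefore, $\V^\Gamma(Q_C)=M_C^\Gamma.$ The quotient map induces a homomorphism $\pi_C:J_C\to M_C^\Gamma$ which vanishes on $J_C^-$ and sends $[u]$ to $[u]$ for $u\in C^0.$

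The elements $[u],$ $u\in C^0,$ satisfy the relations of $M_C^\Gamma$ modulo $J_C^-.$ They generate $J_C/J_C^-$ as a $\Gamma$-monoid. Indeed, if $U\subseteq O_C$ is compact and open, then $U\cap Y_C$ is covered by finitely many disjoint sets $U(\alpha)\subseteq U$ with $\ra(\alpha)\in C^0.$ It follows that $\pi_C$ induces an isomorphism $J_C/J_C^-\cong M_C^\Gamma.$ Explicitly,
\begin{equation}\label{equation_quotient}
\pi_C(a)=\pi_C(b)\;\mbox{ if and only if }\;a+z=b+z'\mbox{ for some }z,z'\in J_C^-.
\end{equation}

\begin{lemma}\label{lemma_components}
Let $E$ and $F$ be FC graphs and $f:M_E^\Gamma\to M_F^\Gamma$ a $\Gamma$-monoid isomorphism. There is a bijection $C\mapsto C'$ from the components of $E$ to those of $F$ such that $f(J_C)=J_{C'}$ and $f(J_C^-)=J_{C'}^-.$ Hence, there are unique isomorphisms $f_C:M_C^\Gamma\to M_{C'}^\Gamma$ with $f_C\pi_C=\pi_{C'}f$ on $J_C.$
\end{lemma}
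\begin{proof}
It suffices to characterize the ideals $J_C$ in terms of the $\Gamma$-monoid. We claim that they are exactly the $\Gamma$-order-ideals $J$ which have a largest proper $\Gamma$-order-ideal $J^-$ and contain an element $a\notin J^-$ with $t^ma\leq a$ for some $m>0.$ For $J_C,$ take $a=[u]$ with $u\in C^0$ and let $m$ be the length of a cycle at $u.$

Conversely, let $J=J(O),$ $J^-=J(O^-)$ and $a=[U].$ There is an $m$-map $\theta$ from $U$ into $U.$ It maps the nonempty compact set $U-O^-$ into itself. Fix $x\in U-O^-.$ Write $\theta$ as a union of basic maps and let $Z_0$ be the finite set of edges in their stems. By induction, $x=\beta_nx_n$ and $\theta^n(x)=\alpha_nx_n,$ where $|\alpha_n|-|\beta_n|=nm$ and all edges of $\alpha_n$ are in $Z_0.$ The second coordinate is bounded on $U,$ so the length of the path of $\alpha_n$ tends to infinity. Thus, a subsequence of $\theta^n(x)$ converges to a point of $U-O^-$ whose path is infinite and has all its edges in $Z_0.$ This point lies in $Y_C$ for some component $C.$ So, $O_C\subseteq O$ and $O_C\nsubseteq O^-,$ which gives $O=O_C.$
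\end{proof}

\section{Blocks}\label{section_blocks}

In this section, $C$ is a component of an FC graph $E$ and $G$ is an essential graph with adjacency matrix $A.$ We order the column vectors in $(M_E^\Gamma)^{G^0}$ coordinatewise and let $T=tA$ act on them.

\subsection{Blocks and their types}
Consider disjoint nonempty compact open sets $P_u\subseteq O_C,$ $u\in G^0,$ and $1$-maps $\theta_e,$ $e\in G^1.$ Assume that $\theta_e$ has domain $P_{\ra(e)}$ and that the images $P_e\subseteq P_{\so(e)}$ of these maps are mutually disjoint. Let $P=\bigcup_uP_u.$ For a path $\mu=e_1\ldots e_n,$ let $\theta_\mu=\theta_{e_1}\cdots\theta_{e_n}$ and $P_\mu=\theta_\mu(P_{\ra(\mu)}).$

\begin{definition}
Such a family is a {\em $G$-block over $C$} if the following conditions hold.
\begin{enumerate}
\item[(B1)] For every $x=e_1e_2\ldots\in\partial G,$ the set $\bigcap_nP_{e_1\ldots e_n}$ consists of a single point $\hat x,$ and $P\cap Y_C=\{\hat x\mid x\in\partial G\}.$
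\item[(B2)] If $(\hat x,k,\hat y)\in\wt\G_E,$ then $x=\mu z$ and $y=\nu z$ for some paths $\mu,\nu,z$ with $|\mu|-|\nu|=k.$
\end{enumerate}
The {\em type} of the block is the vector $\ba=([P_u])_{u\in G^0}.$ Its {\em remainders} are the sets $W_u=P_u-\bigcup_{\so(e)=u}P_e.$
\end{definition}

The sets $\partial(u),$ $u\in C^0,$ with the maps $x\mapsto ex,$ $e\in C^1,$ form a $C$-block over $C$ of type $([u])_{u\in C^0}.$ We call this block, and each of its translates in the first coordinate, {\em standard}.

For any block, (B1) shows that the remainders lie in $O_C-Y_C$ and that every $P_\mu$ meets $Y_C.$ The union of the sets $P_\mu$ with $\so(\mu)=u$ and $|\mu|=N$ has class $(T^N\ba)_u.$ In particular, $T\ba\leq\ba.$ We also have the following property.
\begin{enumerate}
\item[(B3)] If $V$ is compact and open and $N$ is large enough, then each $P_\mu$ with $|\mu|=N$ is contained in $V$ or disjoint from $V.$
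\end{enumerate}
Otherwise, K\"onig's Lemma gives an infinite path $e_1e_2\ldots$ such that every $P_{e_1\ldots e_n}$ meets both $V$ and its complement. By compactness, this contradicts (B1).

\begin{lemma}\label{lemma_transfer}
Let $A=RS$ and let $G'$ be an essential graph with adjacency matrix $SR.$ If $\ba$ is the type of a $G'$-block over $C,$ then $t^kR\ba$ is the type of a $G$-block over $C$ for every $k\in\Zset.$ In particular, the set of types of $G$-blocks over $C$ is closed under $T.$
\end{lemma}
\begin{proof}
Translating a block in the second coordinate multiplies its type by a power of $t,$ so we can assume that $k=0.$ Draw $R_{uw}$ arrows $\rho$ from $u\in G^0$ to $w\in G'^0,$ and $S_{wu}$ arrows $\tau$ from $w$ to $u.$ Identify the edges of $G$ with the paths $\rho\tau$ and the edges of $G'$ with the paths $\tau\rho.$

Let $(P_w,\theta_{\tau\rho})$ be the given block. Choose $0$-maps $\iota_\rho$ with domains $P_{\ra(\rho)}$ and with disjoint images. Let $P_u'$ be the union of the images of the maps $\iota_\rho$ with $\so(\rho)=u,$ so that $[P'_u]=(R\ba)_u.$ Define $\theta'_{\rho\tau}$ on $P'_{\ra(\tau)}$ by
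\[\theta'_{\rho\tau}\iota_{\rho_1}=\iota_\rho\theta_{\tau\rho_1}\quad\mbox{ for all }\rho_1\mbox{ with }\so(\rho_1)=\ra(\tau).\]
These are $1$-maps with disjoint images.

Write $x=\rho_0\tau_0\rho_1\tau_1\ldots\in\partial G$ as $\rho_0x'$ with $x'\in\partial G'.$ The nonempty compact sets $P'_{\rho_0\tau_0\ldots\rho_n\tau_n}$ decrease and are contained in $\iota_{\rho_0}(P_{\tau_0\rho_1\ldots\tau_{n-1}\rho_n}).$ So, their intersection is the single point $\iota_{\rho_0}(\widehat{x'}).$ These points exhaust $P'\cap Y_C,$ so (B1) holds. If $x'$ and $y'$ have a common tail with lag $l,$ then so do $x$ and $y.$ As the maps $\iota_\rho$ have degree zero, (B2) follows from (B2) for the given block.

For the last claim, take $R=A,$ $k=1,$ and $S$ the identity matrix.
\end{proof}

\subsection{Blocks of a prescribed type}

\begin{lemma}\label{lemma_interpolation} {\bf The Interpolation Lemma.}
Let $\ba$ be the type of a $G$-block over $C.$ If $\bb\in(M_E^\Gamma)^{G^0}$ satisfies
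\[T\bb\leq\bb\qquad\mbox{and}\qquad T^N\bb\leq\ba\leq\bb\]
for some $N\geq1,$ then $\bb$ is the type of a $G$-block over $C.$
\end{lemma}
\begin{proof}
We use induction on $N.$ Let $N=1,$ let $(P_u,\theta_e)$ be a block of type $\ba,$ and write $\bb=\ba+\bc.$ Then
\[T\ba+T\bc\leq\ba=T\ba+([W_u])_u.\]
By cancellation, $\sum_{\so(e)=u}t\,\bc_{\ra(e)}\leq[W_u]$ for each $u.$ Choose compact open sets $V_u$ of classes $\bc_u,$ disjoint from each other and from $P.$ By the last inequality, we can extend each $\theta_e$ to a $1$-map on $P_{\ra(e)}\cup V_{\ra(e)}$ so that the images of the sets $V_{\ra(e)}$ are mutually disjoint subsets of the remainders $W_{\so(e)}.$

Let $P_u'=P_u\cup V_u.$ Every vertex of $G$ receives an edge, so $V_u\subseteq O_C-Y_C.$ Also, $P_{\mu e}\subseteq P'_{\mu e}\subseteq P_\mu$ for every path $\mu e.$ Hence, the points $\hat x$ and the intersection with $Y_C$ are unchanged. We have obtained a block of type $\bb.$

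Now let $N>1.$ Each of $T^{N-1}\ba$ and $T^N\bb$ lies below each of $T^{N-1}\bb$ and $\ba.$ By interpolation in each coordinate, there is $\bc$ such that
\[T^{N-1}\ba,\;T^N\bb\;\leq\;\bc\;\leq\;T^{N-1}\bb,\;\ba.\]
Then $T\bc\leq T^N\bb\leq\bc$ and $T^{N-1}\bc\leq T^{N-1}\ba\leq\bc.$ The vector $T^{N-1}\ba$ is a type by Lemma \ref{lemma_transfer}, so $\bc$ is a type by the induction hypothesis. Since $T(T^{N-1}\bb)\leq\bc\leq T^{N-1}\bb,$ the case $N=1$ shows that $T^{N-1}\bb$ is a type. The same case shows that $T^j\bb$ is a type whenever $T^{j+1}\bb$ is. Hence, $\bb$ is a type.
\end{proof}

\begin{proposition}\label{proposition_block} {\bf The Block Proposition.}
Let $E,F$ and $f$ be as in Lemma \ref{lemma_components}. If $f_C$ is an SSE-isomorphism, then $X_F$ contains a $C$-block over $C'$ of type $(f([u]))_{u\in C^0}.$
\end{proposition}
\begin{proof}
We take $G=C$ and start with an observation. Let $\ba$ be the type of a $C$-block over a component $D$ of $E$ or $F.$ Let $\bc$ be a vector over $J_D$ with $\pi_D(\bc)=\pi_D(\ba).$ We claim that $T^N\ba\leq\bc$ for all large $N.$ By (\ref{equation_quotient}) and refinement, $P_u$ has a compact open subset $V_u$ with $[V_u]\in J_D^-$ and $[P_u-V_u]\leq\bc_u.$ The set $V_u$ misses $Y_D,$ so it contains no $P_\mu.$ By (B3), it misses every $P_\mu$ with $|\mu|=N$ if $N$ is large. This proves the claim.

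Write $f_C=t^k\widehat R_n\cdots\widehat R_1.$ Starting with the standard block over $C',$ apply Lemma \ref{lemma_transfer} $n$ times. We obtain a $C$-block over $C'$ of type
\[\ba=t^kR_1\cdots R_n\,([w])_{w\in C'^0}.\]
For $\bb=(f([u]))_{u\in C^0},$ we have $\pi_{C'}(\ba)=(f_C([u]))_u=\pi_{C'}(\bb).$ So, $T^N\ba\leq\bb$ for large $N.$

The vector $f^{-1}(\bb)$ is the type of the standard block over $C,$ and $\pi_C(f^{-1}(\ba))=\pi_C(f^{-1}(\bb)).$ So, $T\bb\leq\bb$ and, by the observation applied in $X_E,$ $T^N\bb\leq\ba$ for large $N.$ Thus, $T^{2N}\bb\leq T^N\ba\leq\bb.$ As $T^N\ba$ is a type, so is $\bb$ by the Interpolation Lemma.
\end{proof}

\section{Charts and matchings}\label{section_charts}

\subsection{Charts}
Let $E$ be an FC graph. We consider finite families of disjoint nonempty compact open sets $U_i\subseteq X_E,$ called {\em cells}. Each cell is declared to be {\em free} or {\em bound}. A bound cell $U_i$ comes with a set of indices $\N(i),$ an integer $k_i,$ and a $k_i$-map
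\[\theta_i\;\mbox{ from }\bigcup_{j\in\N(i)}U_j\;\mbox{ onto }\;U_i.\]
We write $i\to j$ if $U_i$ is bound and $j\in\N(i).$ A {\em word} is a sequence $w=i_0\ldots i_n$ with $i_0\to\cdots\to i_n.$ It is {\em closed} if $n>0$ and $i_0=i_n.$

\begin{definition}
A {\em chart} is a family obtained from the empty one by finitely many of the following operations.
\begin{enumerate}
\item[(O1)] Add a free cell which is disjoint from the existing cells.
\item[(O2)] Split a free cell into finitely many free cells. The pieces replace it in every set $\N(i).$
\item[(O3)] Make a free cell $U_i$ bound by choosing $\N(i),$ $k_i$ and $\theta_i$ so that no closed word contains $i.$
\item[(O4)] Insert a block which is disjoint from the existing cells and is over a component over which no block has been inserted yet. Its sets $P_e$ become bound cells, with the $1$-maps $\theta_e.$ Its nonempty remainders become free cells.
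\end{enumerate}
\end{definition}

For a word $w=i_0\ldots i_n,$ let $\theta_w$ be the restriction of $\theta_{i_0}\cdots\theta_{i_{n-1}}$ to $U_{i_n}.$ It has degree $k_w=k_{i_0}+\cdots+k_{i_{n-1}}.$ Its image $U_w$ is nonempty, and we call it a {\em cylinder}. Let $\sigma$ be the partial map which equals $\theta_i^{-1}$ on each bound cell $U_i.$ The {\em itinerary} of a point $x$ of a cell lists the cells containing $x,\sigma(x),\sigma^2(x),\ldots,$ and it stops if a free cell is reached. The cylinder $U_w$ is the set of points whose itinerary begins with $w.$

By the form of the operations, every closed word consists of cells $P_e$ of a single block. So, an infinite itinerary eventually follows an infinite path of one block. By (B1), this has the following consequence.
\begin{enumerate}
\item[(C)] If $x$ has an infinite itinerary, then some $\sigma^n(x)$ is a point $\hat y$ of a block, and the cylinders containing $x$ form a neighborhood basis at $x.$
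\end{enumerate}

A chart {\em captures} a $k$-map $\gamma$ if the domain of $\gamma$ is a union of cylinders $U_w$ on each of which $\gamma=\theta_{w'}\theta_w^{-1}$ for some word $w'$ with the same last index as $w$ and with $k_{w'}-k_w=k.$

\begin{lemma}\label{lemma_capture} {\bf The Capture Lemma.}
Given a chart and a $k$-map $\gamma,$ finitely many operations {\upshape(O1)} to {\upshape(O3)} and insertions of standard blocks produce a chart which captures $\gamma.$
\end{lemma}
\begin{proof}
{\bf Passing to a finite subgraph.} By (O1), we can assume that the cells cover the domain and the image of $\gamma.$ Decompose the cells into basic sets, and decompose $\gamma$ and the maps $\theta_i$ into basic maps. For each inserted block, say over $C,$ also fix a set $U(\beta)\subseteq P$ with $\ra(\beta)\in C^0.$ Let $H$ be a finite subgraph of $E$ which contains all vertices and edges of the stems and of the sets $Z$ involved. The components of $E$ are finite and disjoint, so we can assume that $H$ contains every component which it meets. Insert a standard block over each component in $H$ which has no block yet.

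An {\em $H$-stem} is a stem whose path lies in $H.$ An {\em atom} is a nonempty set of the form
\[\At(\alpha)=U\big(\alpha,\;H^1\cap\so^{-1}(\ra(\alpha))\big)\]
for an $H$-stem $\alpha.$ We say that this atom has {\em vertex} $\ra(\alpha)$ and {\em weight} $|\alpha|.$ Let $Y^H$ be the closed set of points whose path is an infinite path of $H.$ It is the disjoint union of the sets $Y^H_C=Y^H\cap Y_C$ for the components $C$ in $H.$ A point whose path starts in $H$ lies either in $Y^H$ or in exactly one atom. That atom is determined by the longest initial segment of the path which lies in $H.$

Call a compact open set {\em tame} if the paths of its points start in $H$ and it contains every atom which it meets. Call an $l$-map between tame sets {\em tame} if it matches the atoms of its domain with those of its image by basic maps $\At(\beta)\to\At(\alpha)$ with $|\alpha|-|\beta|=l.$ A tame map preserves membership in $Y^H.$ Tameness is preserved by Boolean operations, compositions and inverses, and by taking restrictions to and images of tame sets. The sets $U(\alpha,Z)$ with $\alpha$ an $H$-stem and $Z\subseteq H^1$ are tame, and so are the basic maps between them. Thus, $\gamma$ and all cells and maps of the chart are tame. The operations below keep them so.

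{\bf Removing $Y^H$ from the free cells.} List the components in $H$ as $C_1,\ldots,C_r$ so that $b\leq a$ whenever there is a path from $C_b$ to $C_a.$ Suppose that no free cell meets $Y^H_{C_b}$ for $b<a.$ We arrange the same for $C=C_a.$ Let $(P_u,\theta_e)$ be the block over $C$ and let $U$ be a free cell.

A limit of points of $U\cap Y_C^H$ lies in $U\cap Y^H,$ and every vertex of its path connects to $C.$ So, it lies in $Y^H_{C_b}$ for some $b\leq a,$ and then $b=a.$ Thus, $U\cap Y_C^H$ is compact. It is therefore covered by finitely many disjoint sets $U(\alpha)\subseteq U,$ where $\alpha$ is an $H$-stem with $\ra(\alpha)\in C^0.$

For each such $\alpha,$ there is an $H$-stem $\beta$ with $\ra(\beta)=\ra(\alpha)$ and $U(\beta)\subseteq P.$ This holds by the choice of $H$ and because $C$ is strongly connected. Let $\tau:U(\beta)\to U(\alpha)$ be the basic map. By (B1) and (B3), $U(\beta)\cap Y_C$ is covered by finitely many disjoint sets $P_\mu\subseteq U(\beta).$ Split the sets $\tau(P_\mu)$ off $U.$ Make each of them bound by the map $\tau\theta_\mu,$ whose domain $P_{\ra(\mu)}$ is a union of cells.

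We check that (O3) allows this. A cell which can be reached from a cell inside $P$ is either one of the cells $P_e,$ or it can be reached from a cell inside a remainder of this block. In the second case, it lies in the invariant set $O_C-Y_C.$ The cell $\tau(P_\mu)$ is not one of the cells $P_e$ and it meets $Y_C.$ So, it cannot be reached from $P_{\ra(\mu)},$ and no closed word is created.

What is left of $U$ misses $Y_C^H.$ We repeat this for every free cell and for $a=1,\ldots,r.$ Afterwards, no free cell meets $Y^H.$

{\bf Identifying the atoms.} Each free cell is now a union of atoms, and the union is finite by compactness. Split the free cells into atoms. For each vertex which occurs, keep one atom with that vertex free and bind the others to it by basic maps. This creates no closed words.

{\bf The resulting chart captures $\gamma.$} Let $x$ be in the domain of $\gamma.$ Suppose first that $x\in\At(\beta).$ Then $\gamma$ restricts to a basic map $\At(\beta)\to\At(\alpha)$ with $|\alpha|-|\beta|=k.$ The iterates of $\sigma$ carry $\At(\beta)$ to atoms with the same vertex. The weights of the atoms inside the cells are bounded below, and $\sigma$ lowers the weight by one on the cells $P_e$ of a block. So, the itinerary $w$ of $x$ is finite. It ends in the unique free atom $\At(\delta)$ with vertex $\ra(\beta).$ Hence, $\theta_w$ is the basic map $\At(\delta)\to\At(\beta)$ and $k_w=|\beta|-|\delta|.$ Likewise, if $w'$ is the itinerary of $\gamma(x),$ then $\theta_{w'}$ is the basic map $\At(\delta)\to\At(\alpha)$ and $k_{w'}=|\alpha|-|\delta|.$ These two words are as required.

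Suppose now that $x\in Y^H.$ The iterates of $x$ and $\gamma(x)$ under $\sigma$ stay in $Y^H,$ so both itineraries are infinite. By (C), they have initial words $w$ and $w'$ such that $x=\theta_w(\hat y)$ and $\gamma(x)=\theta_{w'}(\hat z),$ where $\hat y$ and $\hat z$ are points of blocks. Then
\[(\hat z,\;k+k_w-k_{w'},\;\hat y)\in\wt\G_E.\]
So, the two points lie in the same set $Y_C,$ and hence in the same block. By (B2), we can prolong $w$ and $w'$ so that $\hat y=\hat z$ and $k_{w'}-k_w=k.$ Now $\gamma$ and $\theta_{w'}\theta_w^{-1}$ are $k$-maps which agree at $x.$ By (\ref{equation_germ}), they agree on a neighborhood of $x.$ By (C), prolonging both words by the same sufficiently large number of steps puts $U_w$ inside that neighborhood.
\end{proof}

\subsection{Matchings}
For the rest of this section, $E$ and $F$ are FC graphs and $f:M_E^\Gamma\to M_F^\Gamma$ is a $\Gamma$-monoid isomorphism such that every $f_C$ is an SSE-isomorphism. The inverse $f^{-1}$ has the same property.

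A {\em matching} consists of a chart $(U_i,\theta_i)$ in $X_E$ and a chart $(U_i',\theta_i')$ in $X_F$ such that
\begin{itemize}
\item the two charts have the same indices, bound indices, sets $\N(i)$ and degrees $k_i,$
\item $f([U_i])=[U_i']$ for every $i,$ and
\item the first chart has a block over $C$ exactly when the second has a block over $C'.$
\end{itemize}

\begin{lemma}\label{lemma_mirror}
Suppose that one chart of a matching is changed by one of {\upshape(O1)} to {\upshape(O3)} or by the insertion of a standard block. Then an operation on the other chart produces a matching again.
\end{lemma}
\begin{proof}
By symmetry, assume that the chart in $X_E$ is changed. For (O1), (O2) and (O3), use parts (1), (3) and (2) of Lemma \ref{lemma_type}, respectively. The restriction in (O3) involves only the relation $\to,$ which the two charts share.

If a standard block over $C$ is inserted, insert a suitable translate of the $C$-block over $C'$ from the Block Proposition. The classes of the sets $P_e$ correspond under $f.$ By cancellation, so do the classes of the remainders. In particular, the same remainders are empty on both sides.
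\end{proof}

\begin{proposition}\label{proposition_realization} {\bf The Realization Proposition.}
There is a homeomorphism $h:X_E\to X_F$ such that $[h(U)]=f([U])$ for all compact open $U$ and such that $(x,k,y)\mapsto(h(x),k,h(y))$ is an isomorphism of topological groupoids $\wt\G_E\to\wt\G_F.$

If $f$ is pointed, there is also a homeomorphism $\partial E\to\partial F$ with the same properties for $\G_E$ and $\G_F.$
\end{proposition}
\begin{proof}
The spaces $X_E$ and $X_F$ have countably many basic maps. Start with the empty matching and apply Lemmas \ref{lemma_capture} and \ref{lemma_mirror} alternately on the two sides. We obtain a sequence of matchings such that every basic map of either space is captured at some stage. We consider the words of all stages together. The identity maps of basic sets are captured, so the cylinders $U_w$ form a basis of $X_E$ and the cylinders $U_w'$ form a basis of $X_F.$

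A bound cell and its map never change. So, a cylinder of one stage is a union of cylinders of any later stage. Let $w=i_0\ldots i_n$ be a word, and let $w'=j_0\ldots j_m$ be a word of the same or a later stage. Suppose that $j_l$ is $i_l$ or a piece of $i_l$ for each $l\leq\min(m,n).$ Then $U_{w'}\subseteq U_w$ if $n\leq m,$ and $U_w\subseteq U_{w'}$ if $m<n.$ If the supposition fails, the two cylinders are disjoint. This depends only on the indices. Hence, two cylinders are either disjoint on both sides or nested on both sides.

For $x\in X_E,$ the sets $U'_w$ with $x\in U_w$ therefore form a chain of nonempty compact sets. Let $x'$ be a point in all of them. If $x\notin U_w,$ choose a cylinder $U_{w'}$ which contains $x$ and misses $U_w.$ Then $U'_{w'}$ contains $x'$ and misses $U_w'.$ Thus,
\[x\in U_w\;\mbox{ if and only if }\;x'\in U_w',\quad\mbox{ for every word }w.\]
This condition determines $x',$ and we let $h(x)=x'.$ By symmetry, $h$ is a bijection. Since $h(U_w)=U_w',$ it is a homeomorphism. We have $[U'_w]=t^{k_w}[U'_{i_n}]=f([U_w]).$ Every compact open set $U$ is a finite disjoint union of cylinders, so $[h(U)]=f([U]).$

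Let $x$ be in the domain of some $\theta_i.$ Consider the words $w$ with $x\in U_w$ from the stages at which $U_i$ is bound. For each of them, $iw$ is a word and $h(\theta_i(x))\in U'_{iw}=\theta_i'(U_w').$ These sets $U_w'$ form a neighborhood basis at $h(x),$ so $h(\theta_i(x))=\theta_i'(h(x)).$ It follows that $h\theta_wh^{-1}=\theta'_w$ for all words $w.$ Since every basic map is captured, conjugation by $h$ carries $k$-maps to $k$-maps. The same holds for $h^{-1},$ which proves the first claim.

Now let $f$ be pointed. The set $D_E$ consists of the classes of the compact open subsets of $\partial E.$ So, for each of the open sets $V=h(\partial E)$ and $V'=\partial F,$ the classes of its compact open subsets form the set $D_F.$

Let $\eta$ be a $0$-map from $U\subseteq V$ onto $U'\subseteq V',$ and let $U_1$ be compact and open with $U\subseteq U_1\subseteq V.$ Choose a compact open set $U_2\subseteq V'$ with $[U_2]=[U_1].$ Then $[U_1]\leq[U_2\cup U'],$ and cancellation gives $[U_1-U]\leq[U_2-U'].$ So, $\eta$ extends to a $0$-map from $U_1$ into $V'.$ In the same way, we can enlarge the image of $\eta.$ Alternating these two steps, we exhaust $V$ and $V'.$ We obtain a homeomorphism $\eta:V\to V'$ whose restrictions to compact open sets are $0$-maps. Then $\eta h:\partial E\to\partial F$ has the required properties.
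\end{proof}

\section{FC graphs}\label{section_main}

\subsection{The map induced by a graded equivalence}
Bilich and Dor-On \cite{BD} show that graded Morita equivalence implies strong shift equivalence for essential graphs. We need the strong shift equivalence to induce the given monoid isomorphism, so we include a proof. The chain of algebras $\Delta_j$ below is their construction.

\begin{proposition}\label{proposition_BD}
Let $G$ and $G'$ be essential graphs. Let $Q$ be a graded $K$-algebra with graded local units and with full degree zero idempotents $p$ and $p'$ such that $pQp=L_K(G)$ and $p'Qp'=L_K(G')$ as graded algebras. Then the resulting isomorphism $g:M_G^\Gamma\cong\V^\Gamma(Q)\cong M_{G'}^\Gamma$ is an SSE-isomorphism.
\end{proposition}
\begin{proof}
Let $A$ and $B$ be the adjacency matrices. There are $k\geq0$ and a matrix $R$ over $\Zset^+$ such that $g([u])=t^k\sum_wR_{uw}[w]$ for all $u\in G^0.$ We are free to replace $(k,R)$ by $(k+1,RB).$ Since $G$ is essential, every element of $M_G^\Gamma$ lies below a multiple of $[p].$ So, $[p']$ lies below a multiple of $g([p]).$ This inequality holds at a finite stage of the direct limit $M_{G'}^\Gamma,$ and $B$ has no zero column. Hence, we can assume that $R$ has no zero column.

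Draw $R_{uw}$ arrows $\rho$ from $u$ to $w.$ The formula for $g([u])$ provides elements $x_\rho\in\so(\rho)Q_k\ra(\rho)$ and $y_\rho\in\ra(\rho)Q_{-k}\so(\rho)$ such that
\[y_\rho x_\rho=\ra(\rho),\qquad y_\rho x_{\rho'}=0\;\mbox{ for }\rho\neq\rho',\qquad\sum_{\so(\rho)=u}x_\rho y_\rho=u.\]
If $\mu$ is a path of $G'$ starting at $\ra(\rho),$ we say that $\xi=\rho\mu$ has {\em level} $|\mu|.$ We put $x_\xi=x_\rho\mu$ and $y_\xi=\mu^*y_\rho.$

Choose $N\geq1$ so that, for all $e\in G^1$ and all $\rho,\rho',$ the element $y_{\rho'}e^*x_\rho$ is a linear combination of monomials $\mu\nu^*$ and the element $y_\rho ex_{\rho'}$ is a linear combination of monomials $\nu\mu^*,$ where $|\mu|=N-1$ and $|\nu|=N.$ Since $p=\sum x_{\rho'}y_{\rho'},$ for $\xi$ of level $N$ we have
\begin{equation}\label{equation_level}
e^*x_\xi\in\operatorname{span}\{x_\zeta\}\qquad\mbox{and}\qquad y_\xi e\in\operatorname{span}\{y_\zeta\},
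\end{equation}
where $\zeta$ runs over the paths of level $N-1$ with $\ra(\zeta)=\ra(\xi).$

Let $\Lambda$ be the span of the matrix units $x_\xi y_{\xi'},$ where $\xi$ and $\xi'$ have level $N$ and the same range. It is a product of matrix algebras indexed by $G'^0.$ It contains $G^0$ and the analogous matrix units of level $N-1.$ By (\ref{equation_level}), $e^*\Lambda e'\subseteq\Lambda$ for all $e,e'\in G^1.$

Let $L_{(j)}$ be the span of the monomials $\mu\nu^*$ of $L_K(G)$ with $|\mu|=|\nu|=j.$ Choose $m\geq1$ with $\Lambda\subseteq L_{(m)},$ and let $\Delta_j=\Lambda\cap L_{(j)}.$ Then
\[L_{(0)}=\Delta_0\subseteq\Delta_1\subseteq\cdots\subseteq\Delta_m=\Lambda.\]
Since $\sum_eee^*=p,$ the formula $\delta(a)=(e^*ae')_{e,e'\in G^1}$ defines an injective homomorphism. It maps $\Delta_j$ into the matrices over $\Delta_{j-1}$ for $j\geq1.$

By the Krull-Schmidt Theorem, the monoid $\V(\Delta_j)$ of finitely generated projective $\Delta_j$-modules is free of finite rank. Let $R_j,$ $S_j$ and $A_j$ be the matrices, acting on row vectors, of the maps
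\[\V(\Delta_{j-1})\to\V(\Delta_j),\qquad\V(\Delta_j)\to\V(\Delta_{j-1}),\qquad\V(\Delta_j)\to\V(\Delta_j).\]
The first map is induced by the inclusion and the other two by $\delta.$ Then $A_{j-1}=R_jS_j$ and $A_j=S_jR_j.$ The matrix $A_j$ has no zero row because $\delta$ is injective. It has no zero column because $[\delta(p)]=\sum_e[\ra(e)]\geq[p].$ Since $[\delta(u)]=\sum_{\so(e)=u}[\ra(e)],$ we have $A_0=A.$

To compute $A_m,$ let $\xi$ have level $N$ and range $w.$ Then $\delta(x_\xi y_\xi)=cd$ for the column $c=(e^*x_\xi)_e$ and the row $d=(y_\xi e)_e,$ and $dc=w.$ Choose $\zeta$ of level $N-1$ with range $w.$ By (\ref{equation_level}), the entries of $cy_\zeta$ and $x_\zeta d$ are in $\Lambda.$ Their two products are $cd$ and
\[x_\zeta y_\zeta=\sum_{e'\in G'^1,\;\so(e')=w}x_{\zeta e'}y_{\zeta e'}.\]
So, these two idempotents are equivalent over $\Lambda,$ and $A_m=B.$

Finally, $R_1\cdots R_m$ is the matrix of the inclusion $\Delta_0\subseteq\Lambda,$ which is $RB^N.$ Thus, $g=t^{k+N}\widehat R_m\cdots\widehat R_1.$
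\end{proof}

\subsection{The main result and its corollaries}

\begin{theorem}\label{theorem_main}
Let $E$ and $F$ be FC graphs, $K$ a field, and $f:M_E^\Gamma\to M_F^\Gamma$ a pointed isomorphism. The following conditions are equivalent.
\begin{enumerate}[\upshape(1)]
\item The map $f_C$ is an SSE-isomorphism for every component $C$ of $E.$
\item There is a graded isomorphism of topological groupoids $h:\G_E\to\G_F$ such that $[h(U)]=f([U])$ for every compact open set $U$ of units.
\item There is a diagonal-preserving graded $*$-algebra isomorphism $\phi:L_K(E)\to L_K(F)$ such that $\ol\phi=f.$
\item There is a graded ring isomorphism $\phi:L_K(E)\to L_K(F)$ such that $\ol\phi=f.$
\end{enumerate}
If $f$ is any $\Gamma$-monoid isomorphism, not necessarily pointed, the same holds with $\wt\G$ and $\wt L_K$ in place of $\G$ and $L_K.$
\end{theorem}
\begin{proof}
In both versions, (1) $\Rightarrow$ (2) is the Realization Proposition. If (2) holds, then $h$ induces a diagonal-preserving graded $*$-isomorphism of the Steinberg algebras which maps $1_U$ to $1_{h(U)}.$ This gives (3), and (3) $\Rightarrow$ (4) is trivial.

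Assume (4). An isomorphism $L_K(E)\to L_K(F)$ extends entrywise to the graded stabilizations, so it suffices to treat $\phi:\wt L_K(E)\to\wt L_K(F).$ Let $C$ be a component of $E.$ By Lemma \ref{lemma_components} and the definitions in section \ref{subsection_component}, $\phi(I_C)=I_{C'}$ and $\phi(I_C^-)=I_{C'}^-.$ Thus, $\phi$ induces a graded ring isomorphism $\psi:Q_C\to Q_{C'},$ and $\psi$ induces $f_C$ on the monoids.

We show that $\psi$ can be made $K$-linear. First, the central elements of degree zero in $L_K(C')$ are scalars. Indeed, if $z\in L_{(j)}$ is central and $j>0,$ then $z\,\ra(e)=e^*ze\in L_{(j-1)}$ for every edge $e,$ and so $z\in L_{(j-1)}.$ Hence, $z$ is a linear combination of vertices. Commuting with the edges forces its coefficients to be equal.

For $\lambda\in K,$ the map $a\mapsto\psi(\lambda\psi^{-1}(a))$ is a degree zero bimodule endomorphism of $Q_{C'}.$ It sends $p_{C'}$ to a central element of $L_K(C')$ of degree zero, say $\lambda'p_{C'}.$ As $p_{C'}$ is full, this endomorphism is multiplication by $\lambda'.$ The same argument applies to $\psi^{-1},$ so $\lambda\mapsto\lambda'$ is an automorphism of $K.$ Applying its inverse to the values of functions gives a graded ring automorphism of $Q_{C'}$ which fixes every $1_U.$ Its composite with $\psi$ is $K$-linear and still induces $f_C.$

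Now Proposition \ref{proposition_BD}, with $Q=Q_{C'},$ shows that $f_C$ is an SSE-isomorphism.
\end{proof}

Condition (2) does not involve the field, and it also yields an isomorphism of the groupoid $C^*$-algebras. So, we have the following corollary, which applies in particular to all finite graphs.

\begin{corollary}\label{corollary_iso} {\bf Graded isomorphisms can be chosen to preserve the diagonal.}
Let $E$ and $F$ be FC graphs such that $L_K(E)$ and $L_K(F)$ are graded isomorphic as rings for some field $K.$ Then their Leavitt path algebras over any field are graded $*$-isomorphic by a diagonal-preserving map. Also, there is a diagonal-preserving gauge-equivariant isomorphism $C^*(E)\to C^*(F).$
\end{corollary}

\subsection{Graphs with disjoint cycles}
A {\em thick cycle} is a graph obtained from a cycle by replacing each edge with a finite, nonzero number of parallel edges. Cycles are thick cycles, and so is a single vertex with finitely many loops.

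\begin{lemma}\label{lemma_thick}
If $C$ and $C'$ are thick cycles, every $\Gamma$-monoid isomorphism $g:M_C^\Gamma\to M_{C'}^\Gamma$ is an SSE-isomorphism.
\end{lemma}
\begin{proof}
Let $C$ have vertices $u_i,$ $i\in\Zset/m\Zset,$ with $n_i$ edges from $u_i$ to $u_{i+1}.$ Let $n=\prod_in_i.$ If $d$ divides $n_i,$ then the adjacency matrix factors as $RS,$ where $R$ is diagonal with $d$ in position $i$ and ones elsewhere. The matrix $SR$ describes the thick cycle in which the factor $d$ has moved from $n_i$ to $n_{i-1}.$ So, after composing $g$ with SSE-isomorphisms, we can assume that $n_0=n$ and that the other $n_i$ equal one, and likewise for $C'.$ Moving a divisor $d$ of $n$ once around the cycle shows that multiplication by $d$ is an SSE-automorphism of $M_C^\Gamma.$

The $\Gamma$-monoid $M_C^\Gamma$ is generated by $a=[u_0]$ subject to $a=nt^ma.$ Hence,
\[M_C^\Gamma=\bigoplus_{i=0}^{m-1}\Zset^+[1/n]\,t^ia.\]
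The summands are its minimal nonzero order-ideals, and $t^m$ acts as multiplication by $1/n.$ So, the $\Gamma$-monoid determines $m$ and $n,$ and we can identify $C'$ with $C.$ Then $g$ maps the first summand onto one of the summands. Thus, $g$ is multiplication by $rt^i$ for some $i$ and some positive unit $r$ of $\Zset[1/n].$ Such $r$ is a product of prime divisors of $n$ and their inverses, so $g$ is an SSE-isomorphism.
\end{proof}

\begin{corollary}\label{corollary_GCC} {\bf The GCC holds for all countable graphs with disjoint cycles.}
Let $E$ and $F$ be countable graphs with disjoint cycles or, more generally, countable graphs whose components are thick cycles. The following conditions are equivalent.
\begin{enumerate}[\upshape(a)]
\item There is a pointed isomorphism $M_E^\Gamma\to M_F^\Gamma.$
\item The rings $L_K(E)$ and $L_K(F)$ are graded isomorphic.
\item There is a diagonal-preserving graded $*$-algebra isomorphism $L_K(E)\to L_K(F).$
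\item There is a gauge-equivariant isomorphism $C^*(E)\to C^*(F).$
\item There is a diagonal-preserving gauge-equivariant isomorphism $C^*(E)\to C^*(F).$
\end{enumerate}
Every isomorphism as in {\upshape(a)} is induced by isomorphisms as in {\upshape(c)} and {\upshape(e)}. Moreover, $L_K(E)$ and $L_K(F)$ are graded Morita equivalent if and only if $M_E^\Gamma\cong M_F^\Gamma$ as $\Gamma$-monoids.
\end{corollary}
\begin{proof}
By Lemma \ref{lemma_thick}, every isomorphism $M_E^\Gamma\to M_F^\Gamma$ satisfies condition (1) of Theorem \ref{theorem_main}. So, every pointed isomorphism is induced by a graded groupoid isomorphism, and hence by maps as in (c) and (e). The implications (c) $\Rightarrow$ (b) $\Rightarrow$ (a) and (e) $\Rightarrow$ (d) are immediate.

The implication (d) $\Rightarrow$ (a) is the standard invariance of equivariant $K$-theory. The monoid of projections of $C^*(E)\rtimes\mathbb T,$ with the dual action, is $M_E^\Gamma.$ The set $D_E$ consists of the classes of the projections in the corner given by the fixed point algebra.

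For the last claim, a graded Morita equivalence induces an isomorphism of the $\Gamma$-monoids. Conversely, such an isomorphism gives $\wt L_K(E)\cong\wt L_K(F)$ as graded algebras by the unpointed form of Theorem \ref{theorem_main}.
\end{proof}

\subsection{Relation to Williams' Conjecture}
Square matrices $A$ and $B$ over $\Zset^+$ are {\em shift equivalent} if there are matrices $R,S$ over $\Zset^+$ and $l\geq1$ such that $AR=RB,$ $SA=BS,$ $RS=A^l$ and $SR=B^l.$ Williams' Conjecture, disproved in general by Kim and Roush (see \cite{KR99}), asserts that such matrices are strong shift equivalent. The next corollary contains the cases established in \cite{CGGH, DHN, ADN}.

\begin{corollary}\label{corollary_Williams}
Shift equivalence implies strong shift equivalence for essential graphs whose components are thick cycles. In particular, this holds for essential graphs with disjoint cycles and for essential graphs with triangular adjacency matrices.
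\end{corollary}
\begin{proof}
A shift equivalence $(R,S)$ of lag $l$ gives the isomorphism $[u]\mapsto\sum_wR_{uw}[w]$ of the $\Gamma$-monoids, whose inverse is induced by $t^lS.$ By Lemma \ref{lemma_thick} and Theorem \ref{theorem_main}, the graded stabilizations are isomorphic as graded algebras. Each Leavitt path algebra is a full corner of its stabilization, so Proposition \ref{proposition_BD} provides a strong shift equivalence.
\end{proof}

Our argument places each component inside a finite subgraph, and so it does not cover infinite components. We do not know whether realizability can still be tested on one component at a time in that case, even for graphs with finitely many vertices.

\begin{thebibliography}{99}

\bibitem{LPA_book} G. Abrams, P. Ara, M. Siles Molina, \emph{Leavitt path algebras}, Lecture Notes in Math. 2191, Springer, 2017.

\bibitem{ADN} P. Ara, T. Q. Do, T. G. Nam, \emph{Dynamics on graphs with disjoint cycles and applications}, arXiv:2608.00587.

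\bibitem{AHLS} P. Ara, R. Hazrat, H. Li, A. Sims, \emph{Graded Steinberg algebras and their representations}, Algebra Number Theory 12 (2018), 131--172.

\bibitem{BD} B. Bilich, A. Dor-On, \emph{Graded classification of Leavitt path algebras in terms of strong shift equivalence}, arXiv:2609.11834.

\bibitem{Boyle} M. Boyle, \emph{Open problems in symbolic dynamics}, Contemp. Math. 469 (2008), 69--118.

\bibitem{BCW} N. Brownlowe, T. M. Carlsen, M. F. Whittaker, \emph{Graph algebras and orbit equivalence}, Ergodic Theory Dynam. Systems 37 (2017), 389--417.

\bibitem{CS} L. O. Clark, A. Sims, \emph{Equivalent groupoids have Morita equivalent Steinberg algebras}, J. Pure Appl. Algebra 219 (2015), 2062--2075.

\bibitem{CGGH} L. G. Cordeiro, E. Gillaspy, D. Gon\c calves, R. Hazrat, \emph{Williams' conjecture holds for meteor graphs}, Israel J. Math.

\bibitem{CGH} L. G. Cordeiro, D. Gon\c calves, R. Hazrat, \emph{The talented monoid of a directed graph with applications to graph algebras}, Rev. Mat. Iberoam. 38 (2022), 223--256.

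\bibitem{DHN} T. Q. Do, R. Hazrat, T. G. Nam, \emph{Williams' conjecture holds for graphs of Gelfand-Kirillov dimension three}, arXiv:2504.11342.

\bibitem{ERS} S. Eilers, E. Ruiz, A. Sims, \emph{Amplified graph $C^*$-algebras II: reconstruction}, Proc. Amer. Math. Soc. Ser. B 9 (2022), 297--310.

\bibitem{Elliott} G. A. Elliott, \emph{On the classification of inductive limits of sequences of semisimple finite-dimensional algebras}, J. Algebra 38 (1976), 29--44.

\bibitem{Goodearl} K. R. Goodearl, \emph{Partially ordered abelian groups with interpolation}, Math. Surveys Monogr. 20, Amer. Math. Soc., 1986.

\bibitem{Hazrat} R. Hazrat, \emph{The graded Grothendieck group and the classification of Leavitt path algebras}, Math. Ann. 355 (2013), 273--325.

\bibitem{HV} R. Hazrat, L. Va\v s, \emph{$K$-theory classification of graded ultramatricial algebras with involution}, Forum Math. 31 (2019), 419--463.

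\bibitem{KR92} K. H. Kim, F. W. Roush, \emph{Topological classification of reducible subshifts}, Pure Math. Appl. Ser. B 3 (1992), 87--102.

\bibitem{KR99} K. H. Kim, F. W. Roush, \emph{The Williams conjecture is false for irreducible subshifts}, Ann. of Math. 149 (1999), 545--558.

\bibitem{Krieger} W. Krieger, \emph{On a dimension for a class of homeomorphism groups}, Math. Ann. 252 (1980), 87--95.

\bibitem{Vas} L. Va\v s, \emph{The Graded Classification Conjecture holds for graphs with disjoint cycles}, arXiv:2505.16706.

\bibitem{Williams} R. F. Williams, \emph{Classification of subshifts of finite type}, Ann. of Math. 98 (1973), 120--153; errata, 99 (1974), 380--381.

\end{thebibliography}

\end{document}
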